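# Boundary singularities in the Rochet–Choné problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solution of the monopolist's problem of Rochet and Choné is $C^{1,1}$ in the interior, and on strictly convex planar domains it is $C^{1,1}$ up to the boundary. We show that in every dimension $n\ge3$ it need not even be $C^1$ up to the boundary. The example has uniform density, quadratic cost and a smooth uniformly convex domain, and the optimal allocation has infinitely many discontinuities. The construction extends to every power cost. We also prove a boundary regularity theorem in all dimensions, for general costs and densities. On smooth uniformly convex domains, a weighted tangential $H^2$ estimate holds, and the solution is differentiable outside a set of zero $(n-2)$-dimensional measure.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\geq2$, be bounded, open and convex. The Rochet–Choné problem [RC] is to minimize

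$$
L(u)=\int_\Omega\big(c(Du)-x\cdot Du+u\big)\gamma\,dx\quad\text{over}\quad \mathcal U=\{u\text{ convex},\ u\ge\ell_*\}.\tag{1.1}
$$

Here $\gamma$ is the density of consumers, $c$ is the production cost, and the affine function $\ell_*$ is the outside option. Consumer $x$ buys the product $Du(x)$.

We assume that $\gamma$ is Lipschitz with $\inf\gamma>0$, and that $c\in C^1(\mathbb R^n)$ is superlinear. We also assume that, for some $\kappa\ge0$ and every $R$, there is $\lambda_R>0$ with

$$
(Dc(p)-Dc(\tilde p))\cdot(p-\tilde p)\ge\lambda_R(|p|+|\tilde p|)^\kappa|p-\tilde p|^2\qquad(|p|,|\tilde p|\le R).\tag{1.2}
$$

The power costs $|y|^q/q$, $q>1$, satisfy this with $\kappa=(q-2)_+$. A minimizer exists by the direct method and is unique by strict convexity. We call $c=|y|^2/2$, $\gamma\equiv1$, $\ell_*=0$ the *classical case*. A domain is *smooth and uniformly convex* if its boundary is $C^\infty$ with positive principal curvatures.

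### Known results

Interior $C^1$ regularity is due to Rochet and Choné [RC] and Carlier and Lachand-Robert [CLR]. Caffarelli and Lions [CL] proved interior $C^{1,1}$ regularity, which McCann, Rankin and Zhang [MRZ1] extended to general preferences. For power costs, Wang and Zhou [WZ] proved interior $C^{1,1/(1+\kappa)}$ regularity and asked whether it extends to the boundary.

Global $C^1$ regularity was asserted in [CLR]. Chen, Figalli and Zhang [CFZ] pointed out that the argument gives only the interior result, and they closed the gap in the classical planar case. There $u\in C^1(\overline\Omega)$ on every convex domain, and $u\in C^{1,1}(\overline\Omega)$ on strictly convex domains.

In higher dimensions, McCann, Rankin and Zhang [MRZ2] proved $C^{1,1}$ regularity up to the interiors of the facets of a polyhedron, again in the classical case. Their structure theory explicitly allows for the unresolved possibility that $Du$ is discontinuous at the boundary.

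### New results

Such discontinuities do occur.

**Theorem 1.** *Let $n\ge3$, $q>1$, $c(y)=|y|^q/q$ and $\gamma\equiv1$. There are a smooth uniformly convex domain $\Omega$ and an affine function $\ell_*$ for which the minimizer of (1.1) is not in $C^1(\overline\Omega)$.*

*More precisely, there are infinitely many points $x_j\in\partial\Omega$, and open wedges $K_j$ whose edges pass through $x_j$, with the following property. On $K_j\cap\Omega$, the function $u-u(x_j)$ is homogeneous of degree one about $x_j$ and is not affine. In particular, $u$ is not differentiable at $x_j$, and $Du$ has no nontangential limit there.*

*The domain can be chosen to agree with a ball outside a cap of arbitrarily small relative size. If $q=2$, one can take $\ell_*=0$ and $\Omega\subset(0,\infty)^n$.*

Thus global $C^1$ regularity fails in the classical case for every $n\geq 3$. For the natural boundary condition in (1.1), the question of [WZ] has a negative answer for every $q$.

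The second theorem describes regularity that survives. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

**Theorem 2.** *Let $u$ minimize (1.1), with $n\ge2$ and $c,\gamma$ as above.*

*(i) The function $u$ is Lipschitz and belongs to $C^1(\Omega)\cap W^{2,1}(\Omega)$. Moreover,*
$$
|Du(x)-Du(\tilde x)|\le C\Big(\frac{|x-\tilde x|}{d(x)}\Big)^{1/(1+\kappa)},\qquad |Du|^\kappa|D^2u|\le \frac Cd\quad\text{a.e.}
$$

*If $\Omega$ is smooth and uniformly convex, the following also hold.*

*(ii) For every smooth vector field $\xi$ tangent to $\partial\Omega$, we have $\int_\Omega|Du|^\kappa|D^2u\,\xi|^2<\infty$.*

*(iii) Outside a subset of $\partial\Omega$ of zero $\mathcal H^{n-2}$ measure, $u$ is differentiable relative to $\overline\Omega$ and $Du$ has a nontangential limit.*

By the homogeneity in Theorem 1, the powers of $d$ in (i) cannot be lowered when $n\geq3$. For $n=2$ the exceptional set in (iii) is empty. So three is exactly the first dimension in which these singularities appear on smooth uniformly convex domains.

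We do not claim that the singularities persist under perturbation of the domain. Part (iii) makes no assertion about tangential limits.

### Idea of the construction

We make $u$ affine on each of a family of hyperplane sections of $\Omega$. The sections start out parallel, tilt, and then pivot about a boundary point. Optimality follows from the sweeping condition of [RC]: on each section, the boundary part of the first variation must dominate the interior part in convex order.

The density of the boundary part vanishes at the pivot. In the plane, a section has only two boundary points, and domination is then impossible. For $n\ge3$ it is possible, with room to spare (Section 4). Section 5 cuts the solution on a ball along a flat section. Section 6 attaches the pivoting sections to this cut while keeping the domain uniformly convex.

Throughout, $\mathbf n$ is the outer unit normal.

## 2. Proof of Theorem 2(i)

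**The Lipschitz bound.** The idea of this step is Choné's; see [CLR]. For this step only, subtract $\ell_*$ from $u$ and replace $c$ by $c(D\ell_*+\cdot)-c(D\ell_*)$. We may then assume $\ell_*=0$ and $c(0)=0$.

Put $\pi_u=x\cdot Du-u-c(Du)$ and $R=\sup_\Omega|x|$. Let $\tilde u$ be the maximum of the affine functions $y\cdot x-p$ that lie below $u$ and satisfy $c(y)\le p\le R|y|$. This family is compact. It contains $0$, and it contains the tangent plane of $u$ wherever $\pi_u\ge0$. Hence $\tilde u\in\mathcal U$ and $\pi_{\tilde u}\ge\max(\pi_u,0)$ a.e.

Since $L(u)=-\int\pi_u\gamma$, minimality gives $\pi_u\ge0$ a.e. Thus $c(Du)\le R|Du|$, and $Du$ is bounded.

**The first variation.** For Lipschitz $u\in\mathcal U$, put
$$
W=Dc(Du)-x,\qquad \sigma(\phi)=\int_\Omega(W\cdot D\phi+\phi)\gamma .
$$
The functional $L$ is convex and its minimizer is Lipschitz. Therefore $u$ is the minimizer if and only if
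$$
\sigma(w-u)\ge0\quad\text{for all Lipschitz }w\in\mathcal U.\tag{2.1}
$$

Let $u$ be the minimizer, let $\ell$ be affine with slope $y$, and set $w=(\ell-u)_+$. Integration by parts gives
$$
\begin{aligned}
&\sigma(w)+\int_\Omega\gamma\,(Dc(y)-Dc(Du))\cdot Dw\\
&\quad=\int_\Omega\big[\gamma-\operatorname{div}(\gamma(Dc(y)-x))\big]w+\int_{\partial\Omega}\gamma w\,(Dc(y)-x)\cdot\mathbf n .
\end{aligned}\tag{2.2}
$$
Both terms on the left are nonnegative. When $\gamma\equiv1$, the bracket equals $n+1$.

**The comparison function.** We use the comparison function of Caffarelli and Lions and track the distance to the boundary.

Fix $x_0\in\Omega$, a supporting affine function $\ell_0$ at $x_0$, and $0<r\le d/4$, where $d=d(x_0)$. Suppose $h=\max_{\overline B_r(x_0)}(u-\ell_0)$ is positive. It is attained at some $x_0+re$ with $|e|=1$. Put $\tau(x)=(x-x_0)\cdot e$.

Every subgradient of $u-\ell_0$ at $x_0+re$ is a multiple $ke$ with $k\ge h/r$. Hence $u-\ell_0\ge h\tau/r$ where $\tau\ge r$. Define
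$$
\ell=\ell_0+\frac h{2r}(\tau+r),\qquad y=D\ell,\qquad w=(\ell-u)_+,\qquad S=\{w>0\}.
$$
Then
$$
S\subset\{|\tau|<r\}\cap\{u<\ell_0+h\},\qquad w\le h,\qquad w(x_0)=h/2,\qquad |y|\le2\operatorname{Lip}u.
$$
Since $w$ is concave on the convex set $S$,
$$
\frac{h|S|}{2(n+1)}\le\int_\Omega w\le h|S|.\tag{2.3}
$$
Concavity also gives $(x-x_0)\cdot Dw\le w$. As $(x-x_0)\cdot\mathbf n\ge d$ on $\partial\Omega$,
$$
d\int_{\partial\Omega}w\le\int_\Omega\operatorname{div}\big(w\,(x-x_0)\big)\le(n+1)h|S|.\tag{2.4}
$$

Let $r_0$ be the inradius of $\Omega$, and choose $x_1\in\overline\Omega$ with $|\tau(x_1)|\ge r_0$. The maps $x\mapsto x+\lambda(x_1-x)$, for $0\le\lambda\le2r/r_0$, send $\Omega$ into itself and have Jacobian at least $2^{-n}$. The last of them sends $S$ outside $S$. Integrating along these paths gives
$$
\int_\Omega w\le2^{n+1}\,\frac{\operatorname{diam}\Omega}{r_0}\,r\int_\Omega|Dw|.\tag{2.5}
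$$

By (2.3) and (2.5), the mean of $|Dw|$ on $S$ is at least $h/(Cr)$. On $S$ we have $Dw=y-Du$. So (1.2), (2.2), (2.4) and Jensen's inequality give
$$
(h/r)^{2+\kappa}+|y|^\kappa(h/r)^2\le Ch/d.\tag{2.6}
$$

The subgradients of $u-\ell_0$ on $\overline B_{r/2}(x_0)$ have length at most $2h/r$. The first term in (2.6) therefore gives $u\in C^1(\Omega)$ and the first estimate in (i) for $|x-\tilde x|\le d(x)/8$. For other pairs, the estimate follows from the Lipschitz bound.

As $r\to0$, we have $y\to Du(x_0)$ locally uniformly in $x_0$. The second term in (2.6) then shows that $Du$ is locally Lipschitz on $\{Du\ne0\}$, with $|Du|^\kappa|D^2u|\le C/d$.

Finally, the Hessian of a Lipschitz convex function has finite mass in $\Omega$. The locally Lipschitz functions $(\pm\partial_iu-\delta)_+$ therefore converge in $W^{1,1}(\Omega)$ as $\delta\downarrow0$. Hence $u\in W^{2,1}(\Omega)$. ∎

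We will need one variant of this argument.

**Lemma 3.** *Let $\Omega$ be a ball of radius one and $\gamma\equiv1$. Suppose $c$ is $C^2$ near $Du(x_0)$, with $D^2c(Du(x_0))\ge\lambda I>0$. If the contact set $\{u=\ell_0\}$ does not meet $\partial\Omega$, then $h\le C(n)r^2/\lambda$ for all small $r$.*

*Proof.* For small $r$, the set $S$ lies in a small neighbourhood of the contact set. So $w=0$ on $\partial\Omega$, and both $y$ and $Du|_S$ are close to $Du(x_0)$. Identity (2.2) gives $\frac\lambda2\int|Dw|^2\le(n+1)\int w$. Now use (2.3) and (2.5). ∎

## 3. Proof of Theorem 2(ii) and (iii)

**Step 1: a weighted inequality.** Let $w\ge u$ be convex and Lipschitz, and put $\phi=w-u$. We claim that
$$
\int_\Omega\phi\,|Du|^\kappa\Delta u\le C\int_\Omega\phi+C\int_{\partial\Omega}\phi .\tag{3.1}
$$

Let $c_\delta$ be a mollification of $c$ at scale $\delta$. The field $Dc_\delta(Du)$ belongs to $W^{1,1}$ and is bounded uniformly in $\delta$. By (1.2), its divergence is at least $\lambda(|Du|-\delta)_+^\kappa\Delta u$, with $\lambda>0$ fixed.

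Multiply by $\gamma\phi$, integrate by parts, and let $\delta\to0$. This gives
$$
\lambda\int_\Omega\gamma\phi|Du|^\kappa\Delta u\le-\int_\Omega\gamma\,Dc(Du)\cdot D\phi+C\int_\Omega\phi+C\int_{\partial\Omega}\phi .
$$
By (2.1), the first term on the right is at most $\int\gamma(\phi-x\cdot D\phi)$. One more integration by parts proves (3.1).

**Step 2: convexified second differences.** Extend $u$ to a Lipschitz convex function on $\mathbb R^n$. The flow $\Phi_h$ of $\xi$ preserves $\Omega$ and $\partial\Omega$. For a suitable $C_0$ and all $x\in\overline\Omega$,
$$
u_h(x):=\frac{u(\Phi_h(x))+u(\Phi_{-h}(x))}2+C_0h^2\ \ge\ \frac{u(x+h\xi(x))+u(x-h\xi(x))}2\ \ge\ u(x).
$$
The Jacobians of $\Phi_h$ and $\Phi_{-h}$ have average $1+O(h^2)$, both on $\Omega$ and on $\partial\Omega$. So the integrals of $u_h-u$ over both sets are $O(h^2)$.

The function $u_h$ need not be convex. Let $w_h\geq u$ be its convex envelope on $\overline\Omega$. In $\Omega$, it is an increasing limit of functions $\max(u,\ell_1,\dots,\ell_j)$ with affine $\ell_i\le u_h$. Hence (3.1) gives
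$$
\int_\Omega(w_h-u)|Du|^\kappa\Delta u\le Ch^2.\tag{3.2}
$$

For $x\in\Omega$, write $w_h(x)=\sum\lambda_iu_h(x_i)$, where $x=\sum\lambda_ix_i$ is a convex combination of points of $\overline\Omega$. By convexity of $u$,
$$
w_h(x)\ge\tfrac12\big(u(x+h\bar\xi)+u(x-h\bar\xi)\big),\qquad\bar\xi=\sum\lambda_i\xi(x_i).
$$
By uniform convexity, $\Omega$ lies in a ball $B_R(o)$, of fixed radius, whose boundary contains a point of $\partial\Omega$ nearest to $x$. Therefore
$$
\sum\lambda_i|x_i-x|^2=\sum\lambda_i|x_i-o|^2-|x-o|^2\le R^2-(R-d(x))^2\le2Rd(x).
$$
It follows that $|\bar\xi-\xi(x)|^2\le Cd(x)$. At every point where $u$ is twice differentiable, we obtain
$$
\liminf_{h\to0}\frac{w_h-u}{h^2}\ge\frac14D^2u(\xi,\xi)-Cd\,|D^2u|.
$$

Fatou's lemma, (3.2) and part (i) now give
$$
\int_\Omega|Du|^\kappa\Delta u\;D^2u(\xi,\xi)\le C+C\int_\Omega d\,|Du|^\kappa|D^2u|\,\Delta u\le C+C\int_\Omega\Delta u<\infty .
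$$
Since $D^2u\ge0$, we have $|D^2u\,\xi|^2\le\Delta u\,D^2u(\xi,\xi)$. This proves (ii).

**Step 3: blow-up.** Put $F=|Du|^{\kappa/2}Du$. Choose finitely many smooth tangent fields $\xi_i$ that span every tangent space of $\partial\Omega$. By (ii), $f=1_\Omega\sum_i|\partial_{\xi_i}F|^2$ is integrable.

For any integrable $f\geq0$,
$$
r^{2-n}\int_{B_r(x_0)}f\to0\qquad(r\to0)
$$
outside a set of zero $\mathcal H^{n-2}$ measure [EG, §2.4.3]. Fix $x_0\in\partial\Omega$ where this limit holds, and let $\mathbb H=\{x\cdot\mathbf n(x_0)<0\}$.

The functions $u_r(x)=(u(x_0+rx)-u(x_0))/r$ converge locally uniformly to a convex function $u_0$, homogeneous of degree one. Their gradients converge boundedly a.e. So $F_r=F(x_0+r\,\cdot)$ converges to $F_0=|Du_0|^{\kappa/2}Du_0$ in $L^1_{\rm loc}(\mathbb H)$.

By the choice of $x_0$, we have $\xi_i(x_0+rx)\cdot DF_r\to0$ in $L^2_{\rm loc}(\mathbb H)$. Hence the distributional derivatives of $F_0$ parallel to $\partial\mathbb H$ vanish. Being homogeneous of degree zero, $F_0$ is constant on $\mathbb H$.

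Thus $u_0$ is linear on $\mathbb H$, which gives differentiability at $x_0$. By convexity, $Du_r\to Du_0$ locally uniformly in $\mathbb H$, which gives the nontangential limit. ∎

## 4. A stable convex-order inequality

From now on $n\ge3$ and $m=n-2$. We write
$$
x=(x',t),\qquad x'=(a,z)\in\mathbb R\times\mathbb R^m .
$$
Let $b=3/(n+1)\le3/4$. For $\chi\in[0,1]$, define
$$
V_\chi(a)=1-\chi(1+b\chi)a+\chi a^2,\qquad f_\chi(a)=(1+\chi a)V_\chi(a).
$$
Then $V_\chi\ge1-\frac14(7/4)^2>\frac15$ on $\mathbb R$, and $V_\chi\le4$ on $[-1,1]$. Note that $f_0\equiv1$, whereas $f_1(-1)=0$.

**Lemma 4.** *There is $\delta=\delta(n)\in(0,1)$ with the following property. Let $\chi\in[0,1]$, and let $P\in C^2[-1,1]$ satisfy $P(\pm1)=0$ and $|P''+2|\le\delta$. Put*
$$
H=P(a)-|z|^2,\qquad D=\{|a|<1,\ H>0\},\qquad d\omega=dS/|\nabla H|\ \text{ on }\partial D.
$$
*Let $\mu=f\,d\omega-e\,dx'|_D$, where*
$$
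|f-f_\chi|\le\delta(1+\chi a),\qquad \operatorname{osc}_De\le\delta .
$$
*If $\mu$ annihilates affine functions, then $\mu(\phi)\ge0$ for every continuous convex $\phi$ on $\overline D$.*

The integration by parts and the normalization below follow an idea of Donaldson from toric geometry [D].

*Proof.* All constants depend only on $n$. Define the affine functions
$$
A_1(a)=1+\chi-\chi^2-b\chi^3+(1-b)\chi^2a,\qquad A_2(a)=1-b\chi^2a .
$$
Expanding shows that $f_\chi=a^2A_1+(1-a^2)A_2$. In particular, $A_1(\pm1)=f_\chi(\pm1)$. Comparing affine functions at the endpoints gives, on $[-1,1]$,
$$
\tfrac15(1+\chi a)\le A_1\le4(1+\chi a),\qquad \tfrac14\le A_2\le2.\tag{4.1}
$$
We also have $1-a^2\le2(1+\chi a)$.

For smooth $\phi$, put $\mathcal E(\phi)=\int_DH(A_1\phi_{aa}+A_2\Delta_z\phi)$. Two integrations by parts give
$$
\mathcal E(\phi)=\int_{\partial D}(A_1P'^2+4A_2P)\phi\,d\omega+\int_D\big((PA_1)''-2mA_2\big)\phi .
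$$
If $P=1-a^2$, the boundary coefficient is $4f_\chi$. Since $3(1-b)=mb$, the interior coefficient is then the constant $-4k_\chi$, where $k_\chi=(A_1(0)+m)/2$. Taking $\phi=a$ in this case gives
$$
\int_{\mathbb S^m}a f_\chi(a)\,dS=0.\tag{4.2}
$$

In general, $|P-(1-a^2)|\le\delta(1-a^2)$ and $|P'+2a|\le2\delta$. By (4.1), the boundary coefficient differs from $4f_\chi$ by $O(\delta)(1+\chi a)$. For small $\delta$ we therefore have $f\geq0$ and
$$
\tfrac14\mathcal E(\phi)=\int_{\partial D}(1+O(\delta))f\phi\,d\omega-\int_D(k_\chi+O(\delta))\phi .\tag{4.3}
$$
Take $\phi=1$ and use $\mu(1)=0$ and $\operatorname{osc}e\le\delta$. This gives $e=k_\chi+O(\delta)$.

It suffices to treat smooth convex $\phi$. After subtracting a tangent plane, we may assume $\phi\ge0=\phi(0)$. We claim that
$$
\int_D\phi\le C\mathcal E(\phi).\tag{4.4}
$$
By (4.1), $H\le C\min(A_1,A_2)$, so $\int H^2\Delta\phi\le C\mathcal E(\phi)$. Next, $\int H^2\Delta\phi=\int\phi\,\Delta(H^2)$, and
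$$
\Delta(H^2)=8|x'|^2-4(m+1)(1-|x'|^2)+O(\delta).
$$
This is at least $1$ outside a fixed ball $B'=B_{r_1}(0)$ with $r_1<1$. Hence
$$
\int_D\phi\le\int_DH^2\Delta\phi+C\int_{B'}\phi.
$$
Since $\phi$ is radially nondecreasing and $r\phi_r\ge\phi$,
$$
\int_{B'}\phi\le\int_{\partial B'}\phi_r=\int_{B'}\Delta\phi\le C\int_DH^2\Delta\phi .
$$
This proves (4.4).

By (4.3) and (4.4), there is $c_0=c_0(n)>0$ such that
$$
\int_{\partial D}f\phi\,d\omega\ge(k_\chi+c_0-C\delta)\int_D\phi.
$$
For small $\delta$, the right side is at least $\int_De\phi$. ∎

## 5. Cutting the solution on a ball

In the rest of the paper, $c(y)=|y|^q/q$ and $\gamma\equiv1$.

**Proposition 5.** *Given $K\geq1$, there are numbers $v\ge K$, $\beta\ge Kv$ and $t_0$, and a nonzero vector $y^0$ parallel to $e_n$, with the following properties. Put*
$$
X(y)=Dc(y)-t_0e_n,\qquad\Omega^-=\{|x|^2+2vt<1,\ t<0\},\qquad\Sigma_0=\{|x'|<1,\ t=0\}.
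$$
*Then $X(y^0)=\beta e_n$. There is a Lipschitz convex function $u^-\ge y^0\cdot x$ on $\overline{\Omega^-}$, with equality on $\Sigma_0$, such that the functional*
$$
\sigma^-(\phi)=\int_{\Omega^-}\big((X(Du^-)-x)\cdot D\phi+\phi\big)-\beta\int_{\Sigma_0}\phi
$$
*is nonnegative on Lipschitz convex functions and satisfies $\sigma^-(u^-)=0$.*

*Proof.* Let $u$ be the minimizer on $B=B_1(-Ae_n)$ with $\ell_*=0$, where $A$ is large. By uniqueness, $u$ is invariant under orthogonal transformations of $x'$. Put $U(t)=u(0,t)$ and $Y=|U'|^{q-2}U'$.

**Step 1: $Y$ vanishes somewhere.** This is Armstrong's exclusion argument [A]. For $\lambda>0$, test (2.1) with $(u-\lambda)_+$ and apply (2.2) with $\ell\equiv\lambda$. We obtain
$$
\lambda|B|\le\sigma((\lambda-u)_+)\le(n+1)\int_B(\lambda-u)_++(A+1)\int_{\partial B}(\lambda-u)_+ .
$$
Divide by $\lambda$ and let $\lambda\to0$. It follows that the convex set $\{u=0\}$ does not lie in a hyperplane. By symmetry, its interior meets the axis, and $Y=0$ there.

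**Step 2: $Y(-A)/A\to-1$ as $A\to\infty$.** The function $\hat u(x)=A^{-1/(q-1)}u(x-Ae_n)$ minimizes
$$
\int_{B_1}\Big(\frac{|D\hat u|^q}q+\partial_t\hat u+\frac{\hat u-x\cdot D\hat u}A\Big)
$$
among nonnegative convex functions. Comparison with $1-t$ gives
$$
\int_{B_1}\Big(\frac{|D\hat u|^q}q+\partial_t\hat u+1-\frac1q\Big)\le\frac1A\int_{B_1}(1+|D\hat u|).
$$
The left integrand is nonnegative, superlinear, and zero only when $D\hat u=-e_n$. Hence $D\hat u\to-e_n$ in $L^1$. By convexity, the convergence is locally uniform.

**Step 3: a flat section.** By Theorem 2(i), $Y$ is Lipschitz on the interval where $-A/2\le Y\le-A/4$. This interval has length less than two. So it contains a point $t_1$ where $U''$ exists and
$$
Y'(t_1)=(q-1)|U'(t_1)|^{q-2}U''(t_1)\ge A/8 .
$$
Let $\ell_0$ be the tangent plane of $u$ at $(0,t_1)$. We have $D^2c(y)\ge\min(1,q-1)|y|^{q-2}I$. For large $A$, Lemma 3 therefore forces the contact set $\{u=\ell_0\}$ to meet $\partial B$.

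The contact set is convex and rotationally symmetric. It meets the axis only at $(0,t_1)$, because $U''(t_1)>0$. Consequently
$$
\{u=\ell_0\}=\overline B\cap\{t=t_1\}=:\Sigma .
$$
On $\Sigma\cap B$ we have $W\cdot e_n=\beta_1:=Y(t_1)-t_1\ge A/2-1$.

**Step 4: localization.** Since $U\ge0$ and $U'(t_1)<0$, there is $t_2>t_1$ such that $\ell_0>0$ on $\{t\le t_2\}$. As $u\ge\ell_0$ and $u$ vanishes somewhere, $|Du|$ is bounded away from zero on $B\cap\{t<t_2\}$. So $W\in W^{1,1}$ there.

On functions vanishing for $t\ge t_2$, the functional $\sigma$ is thus represented by the finite measure
$$
(1-\operatorname{div}W)\,dx+W\cdot\mathbf n\,dS|_{\partial B}.
$$
This measure does not charge $\Sigma$. Let $\sigma_1$ be its restriction to $\{t<t_1\}$, and put $B^-=B\cap\{t<t_1\}$. By the divergence theorem,
$$
\sigma_1(\phi)=\int_{B^-}(W\cdot D\phi+\phi)-\beta_1\int_\Sigma\phi .
$$

Define
$$
u_-=\ell_0+(u-\ell_0)1_{\{t<t_1\}},\qquad u_+=\ell_0+(u-\ell_0)1_{\{t>t_1\}}.
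$$
Both functions are convex, and $u_+\ge0$.

Let $\phi$ be Lipschitz and convex on $B^-$, and extend it to $\mathbb R^n$ with the same properties. For $\lambda>0$, the function $w_\lambda=\max(u_+,u_-+\lambda\phi)$ is admissible. The quotients $(w_\lambda-u)/\lambda$ are uniformly bounded, and they vanish on $\{t\ge t_2\}$ for small $\lambda$. They converge to $\phi1_{\{t<t_1\}}$ on $\overline B\setminus\Sigma$. So (2.1) gives $\sigma_1(\phi)\ge0$.

In particular, $\sigma_1$ annihilates affine functions and $\sigma_1(u)\ge0$. Testing (2.1) with $u_+$ gives $\sigma_1(\ell_0-u)\ge0$. Hence $\sigma_1(u)=0$.

**Step 5: rescaling.** The identity $\sigma_1(1)=0$ reads $\beta_1|\Sigma|=|B^-|$. So the radius $\rho$ of $\Sigma$ tends to zero as $A\to\infty$. Moreover $t_1>-A$, since otherwise $|B^-|\le|\Sigma|$. Put
$$
u^-(x)=\rho^{-q/(q-1)}\big(u(\rho x+t_1e_n)-U(t_1)\big),\qquad y^0=\rho^{-1/(q-1)}U'(t_1)e_n,
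$$
$$
t_0=t_1/\rho,\qquad \beta=\beta_1/\rho,\qquad v=\sqrt{1-\rho^2}/\rho .
$$
This change of variables transforms $\sigma_1$ into $\rho^n\sigma^-$. All the assertions hold for large $A$. ∎

## 6. Proof of Theorem 1

Take $\delta$ from Lemma 4, and apply Proposition 5 with any $K\ge3(n+1)/\delta$. All auxiliary functions are fixed in Step 1. A parameter $\varepsilon>0$ is then taken small, and the constants in $O(\varepsilon)$ may depend on all earlier choices. A dot denotes $d/ds$.

### Step 1. The boundary profile

Choose a smooth function $\chi:\mathbb R\to[0,1]$, supported in $[1,4]$, such that
$$
\{\chi=1\}=\{2\}\cup\bigcup_{j\geq1}I_j.
$$
Here the $I_j\subset(2,3)$ are disjoint nondegenerate closed intervals converging to $2$. Put
$$
\psi(s)=\int_0^s\chi,\qquad T=s-\psi,\qquad\tau_0(s,a)=s+\psi(s)a,\qquad J_0=\partial_s\tau_0=1+\chi(s)a .
$$

Choose a smooth $\Lambda$ with $\Lambda=1$ for $s\le0$ and $\dot\Lambda>0$ for $s>0$. Since $V_\chi>1/5$, we can make $\Lambda$ grow so fast that
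$$
V(s,a):=\Lambda(s)V_{\chi(s)}(a)\quad\text{satisfies}\quad\partial_sV>0\quad\text{for }s>0,\ |a|\le2 .
$$

The function $T$ is strictly increasing on $[0,2]$. So $V(s,-1)$ is a continuous increasing function of $T(s)$ there, and it is smooth with positive derivative for $0<s<2$. Modify this function slightly near $T(2)$ and extend it. We obtain a smooth $\theta$ with $\theta=\Lambda$ on $(-\infty,1]$, $\theta'>0$ on $(0,\infty)$, and
$$
|\theta(T(s))-V(s,-1)|<\delta/4\tag{6.1}
$$
on $[0,2]$. By continuity, (6.1) holds on $[0,s_*]$ for some $s_*\in(2,3)$. Define
$$
\Theta(\tau)=\int_0^\tau\theta,\qquad E(s,a)=\int_0^s(J_0V)(s',a)\,ds'-\Theta(\tau_0(s,a)).
$$
Note that $E=0$ for $s\le1$.

Fix a nonzero function $0\le\zeta\in C_c^\infty(0,1)$. For small $\varrho>0$, choose $\eta\in C_c^\infty(-1,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1+\varrho,1]$. Put
$$
p_0(s)=\frac{\int_{\mathbb S^m}a(1-\eta(a))E(s,a)\,dS}{\int_{\mathbb S^m}a\zeta(a)\,dS},
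$$
$$
Q_0(\tau,a)=\Theta(\tau)+\eta(a)E(s,a)+\zeta(a)p_0(s).
$$
In the last formula, $s$ is needed only when $a\in\operatorname{supp}\eta$. There $J_0$ has a positive lower bound, and we determine $s$ from $\tau=\tau_0(s,a)$. Thus $Q_0$ is smooth, and $Q_0=\Theta$ for $\tau\le1$. If $\tau\le10$, then $s\le13$.

We fix $\varrho$ so small that the following three properties hold:
$$
\int_{\mathbb S^m}a\,Q_0(\tau_0(s,a),a)\,dS=0\quad\text{for all }s,\tag{6.2}
$$
$$
|\partial_\tau Q_0(\tau_0(s,a),a)-V(s,a)|\le\delta/3\quad\text{on }[0,s_*]\times[-1,1],\tag{6.3}
$$
$$
\inf_{[1,10]\times\mathbb R}\partial_\tau^2Q_0>0.\tag{6.4}
$$
Property (6.2) holds for every $\varrho$, by (4.2) and the definition of $p_0$. For the other two, compute
$$
\partial_\tau Q_0=(1-\eta)\theta+\eta V+\zeta\frac{\dot p_0}{J_0},\qquad
\partial_\tau^2Q_0=(1-\eta)\theta'+\eta\frac{\partial_sV}{J_0}+\frac\zeta{J_0}\,\partial_s\Big(\frac{\dot p_0}{J_0}\Big).
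$$
As $\varrho\to0$, we have $p_0\to0$ in $C^2[0,14]$. So (6.3) follows from (6.1) and uniform continuity.

For (6.4), the first two terms form a convex combination of positive quantities. On $\operatorname{supp}\zeta$ we have $\eta=1$ and $1\le J_0\le2$, so the second term dominates the third for small $\varrho$.

### Step 2. The sections and their products

On bounded ranges of the variables, define
$$
r(\tau)=\sqrt{1-\varepsilon^2\tau^2-2v\varepsilon\Theta(\tau)},\qquad
\tau_\varepsilon(s,a)=T(s)+\psi(s)\big(a+r(T(s))\big).
$$
At $\varepsilon=0$, this agrees with $\tau_0$. The sections will lie in the hyperplanes
$$
\Pi_s=\{t=\varepsilon\tau_\varepsilon(s,a)\},\qquad\text{with normal }\nu=(-\varepsilon\psi,0,1).
$$
Put
$$
J(s,a)=\partial_s\tau_\varepsilon=(1-\chi)\big(1+\psi\,r'(T)\big)+\chi\big(a+r(T)\big).\tag{6.5}
$$
For $s\in[0,14]$ and a bounded parameter $p$, let
$$
P(a)=r(\tau_\varepsilon(s,a))^2-a^2-2v\varepsilon\big(\eta(a)E(s,a)+\zeta(a)p\big),
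$$
$$
D=\{(a,z):|a|<2,\ |z|^2<P(a)\}.
$$
The set $D$ depends smoothly on $(s,p,\varepsilon)$, and it is the unit ball $B^{n-1}$ when $\varepsilon=0$.

The functions $\eta$ and $\zeta$ vanish near $-1$. So the projection of $D$ on the $a$-axis is an interval $(a_-,a_+)$ with $a_-=-r(T(s))$. Since $r'=O(\varepsilon)$, formula (6.5) gives
$$
J>0\text{ on }\overline D,\quad\text{except that }J(s,a_-)=0\text{ when }\chi(s)=1.\tag{6.6}
$$

Write the centroid of $D$ as $(\varepsilon g,0)$. Then $g$ is smooth in $(s,p,\varepsilon)$, including at $\varepsilon=0$. The radial function of $D$ is
$$
1-v\varepsilon\big(Q_0+\zeta(p-p_0)\big)+O(\varepsilon^2).
$$
By (6.2),
$$
g|_{\varepsilon=0}=-\frac{v\,(p-p_0(s))}{|B^{n-1}|}\int_{\mathbb S^m}a\zeta\,dS .
$$
By the implicit function theorem, we can solve for $p=\mathbf p(s,g,\varepsilon)$ when $g$ and $\varepsilon$ are small, with $\mathbf p(s,0,0)=p_0(s)$. For $s\le1$ we have $\mathbf p(s,0,\varepsilon)=0$, because $p=0$ then gives a centred ball.

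We now define an ODE for three scalar unknowns $(M,\alpha,g)$. Given their values, take $D$ with $p=\mathbf p(s,g,\varepsilon)$, and put
$$
\bar x=\big(\varepsilon g,0,\varepsilon\tau_\varepsilon(s,\varepsilon g)\big),\qquad N=\int_DJ\,dx'=|D|\,J(s,\varepsilon g).
$$
Determine $y=(y_1,0,y_n)$ near $y^0$ by
$$
y_1+\varepsilon\psi y_n=\alpha,\qquad (X(y)-\bar x)\cdot\nu=M/|D|.\tag{6.7}
$$
Since $DX(y^0)$ is positive definite, this defines a smooth function $y$ near $(M,\alpha,g,\varepsilon)=(\beta|B^{n-1}|,0,0,0)$. Solve
$$
\dot M=\varepsilon N,\qquad\dot\alpha=\varepsilon\chi y_n,\qquad\dot g=\frac NM\big(X_1(y)-\varepsilon g\big),\tag{6.8}
$$
with $(M,\alpha,g)(0)=(\beta|B^{n-1}|,0,0)$.

For $\varepsilon=0$ the solution is constant, with $y=y^0$. So for small $\varepsilon$ it exists on $[0,14]$ and depends smoothly on $(s,\varepsilon)$. Write $p(s)$, $y(s)$ and $D_s$ for the resulting objects. Then
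$$
p=p_0+O(\varepsilon)\ \text{ in }C^2,\qquad y=y^0+O(\varepsilon),\qquad y(0)=y^0.
$$
For $s\le1$ we have $\chi=\psi=0$. Hence $\alpha=y_1=g=0$ and $p=0$ there.

The ODE gives two identities:
$$
\dot y=\varepsilon k(s)\,\nu\ \text{ for a smooth scalar }k,\qquad M\dot{\bar x}=\dot M\,(X(y)-\bar x).\tag{6.9}
$$
For the first, differentiate the first equation in (6.7) to get $\dot y_1+\varepsilon\psi\dot y_n=0$.

In the second identity, the $z$-components vanish and the $a$-component is the equation for $g$. The scalar products of both sides with $\nu$ agree by (6.7), since $\dot{\bar x}\cdot\nu=\varepsilon J(s,\varepsilon g)=\dot M/|D|$.

### Step 3. The domain

For $0\le\tau\le10$, define
$$
Q(\tau,a)=\Theta(\tau)+\eta(a)E(s,a)+\zeta(a)p(s),
$$
where now $\tau=\tau_\varepsilon(s,a)$ determines $s$ for $a\in\operatorname{supp}\eta$. We have $Q=\Theta$ for $0\le\tau\le1$, and we extend $Q$ by $\Theta(\tau)=\tau$ for $\tau\le0$. Then $Q$ is smooth, and $Q=Q_0+O(\varepsilon)$ in $C^2$.

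Fix a smooth convex function $\Xi$ with $\Xi=0$ on $(-\infty,9]$ and $\Xi(10)>1$. Put
$$
G(x)=|x|^2-1+2v\varepsilon\,Q(t/\varepsilon,a)+\Xi(t/\varepsilon),\qquad\Omega=\{t<10\varepsilon,\ G<0\}.
$$
For a vector $\xi=(\xi_a,\xi_z,\xi_t)$,
$$
D^2G(\xi,\xi)\ge2|\xi|^2+2v\big(\varepsilon Q_{aa}\xi_a^2+2Q_{a\tau}\xi_a\xi_t+\varepsilon^{-1}Q_{\tau\tau}\xi_t^2\big).
$$
For $\tau\le1$, the expression in parentheses is nonnegative. For $1\le\tau\le10$, the second derivatives of $Q$ are bounded, and $Q_{\tau\tau}$ has a positive lower bound by (6.4). Hence $D^2G\ge I$ on $\{t\le10\varepsilon\}$ for small $\varepsilon$.

Since $Q$ is convex in $\tau$, we have $Q_\tau\ge1$ and $Q\ge\tau$. In particular, $G>0$ on $\{t=10\varepsilon\}$. Therefore $\Omega$ is smooth and uniformly convex.

The domain lies in the ball $\{|x|^2+2vt<1\}$, and $\Omega\cap\{t<0\}=\Omega^-$. That ball has radius $\sqrt{1+v^2}\geq K$, while the modified cap has diameter two.

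For $0\le s\le s_*$ and $|a|\le2$, we have $\tau_\varepsilon<9$. Thus $G=|z|^2-P(a)$ on this part of $\Pi_s$. By convexity, the whole section $\Sigma_s=\Omega\cap\Pi_s$ is the graph over $D_s$.

For $x\in\Omega$, put $F_x(s)=t-\varepsilon\tau_\varepsilon(s,a)$. By (6.6), $\dot F_x=-\varepsilon J<0$ at every zero of $F_x$ in $[0,s_*]$. So there is at most one such zero.

It follows that $\Omega^+=\Omega\cap\{t>0\}$ is the disjoint union of the sections $\Sigma_s$, $0<s<s_*$, and the cap
$$
Z=\{x\in\Omega:F_x(s_*)\ge0\}.
$$
Define $s(x)=s$ on $\Sigma_s$ and $s(x)=s_*$ on $Z$. This function is locally Lipschitz in $\Omega^+$. On $\Omega^+\setminus Z$,
$$
Ds=\frac{\nu}{\varepsilon J},\qquad dx=\varepsilon J\,ds\,dx' .\tag{6.10}
$$

### Step 4. The sweeping condition

On $\Omega^+$, put $W=X(y(s(x)))-x$. By (6.10), $W\in W^{1,1}(\Omega^+)$. Also,
$$
W=(-x',\beta)+O(\varepsilon),\qquad DG=\big(2x'+O(\varepsilon),\ 2t+2vQ_\tau+\Xi'/\varepsilon\big).
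$$
Since $|x'|\le1$, $Q_\tau\ge1$, $\Xi'\geq0$ and $v\beta>1$,
$$
W\cdot DG>0\quad\text{a.e. on }\partial\Omega\cap\{t>0\}.\tag{6.11}
$$

Consider the measure $(1-\operatorname{div}W)\,dx+W\cdot\mathbf n\,dS|_{\partial\Omega}$ on the region swept out by the sections. By (6.6), the coordinates $(s,x')$ are nondegenerate up to $\partial\Omega$, apart from a set of zero surface measure. In these coordinates,
$$
\mathbf n\,dS=\varepsilon J\,DG\,d\omega\,ds,\qquad d\omega=\frac{dS_{\partial D_s}}{|\nabla(P-|z|^2)|}.
$$
By (6.9) and (6.10), the measure therefore equals $\varepsilon\int_0^{s_*}\sigma_s\,ds$, where $\sigma_s$ is the measure on $\overline{\Sigma_s}\simeq\overline{D_s}$ given by
$$
\sigma_s=\big((n+1)J-k\,\nu\cdot DX(y)\nu\big)\,dx'+J\,(W\cdot DG)\,d\omega .\tag{6.12}
$$

**Claim 1.** *Each $\sigma_s$ annihilates affine functions, and $k>0$ on $[0,s_*]$.*

Let $\ell$ be affine. Then $\ell+W\cdot D\ell=\ell(X(y))$. By (6.7), $W\cdot\nu=M/|D_s|$ on $\Sigma_s$, and $\bar x$ is the centroid of $\Sigma_s$. The divergence theorem between $\Sigma_0$ and $\Sigma_s$ gives
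$$
\varepsilon\int_0^s\sigma_{s'}(\ell)\,ds'=\int_0^s\dot M\,\ell(X(y))\,ds'-\big[M\,\ell(\bar x)\big]_0^s .
$$
The right side vanishes by (6.9). Hence $\sigma_s(\ell)=0$. Taking $\ell=1$ in (6.12) and using (6.11) shows that $k>0$.

**Claim 2.** *Each $\sigma_s$ is nonnegative on continuous convex functions.*

On $\partial D_s$ we have $W\cdot DG=2v\beta Q_\tau-2+O(\varepsilon)$. By (6.3) and $\Lambda\ge1$,
$$
\left|\frac{W\cdot DG}{2v\beta\Lambda(s)}-V_{\chi(s)}(a)\right|\le\frac\delta3+\frac1{v\beta}+O(\varepsilon).
$$
The term $k\,\nu\cdot DX(y)\nu$ is constant on each section. So the interior density of $\sigma_s/(2v\beta\Lambda)$ has oscillation at most $(n+1)/(v\beta)\le\delta/3$.

Change $a$ affinely to a variable $\tilde a$ so that $[a_-,a_+]$ becomes $[-1,1]$. This map is $O(\varepsilon)$-close to the identity, and it multiplies $dx'$ and $d\omega$ by the same constant. In the new variable, $P''=-2+O(\varepsilon)$.

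The function $J$ is affine, nondecreasing and nonnegative on this interval. Hence
$$
J=\bar J\,(1+\tilde\chi\tilde a),\qquad\tilde\chi\in[0,1],\qquad\tilde\chi=\chi(s)+O(\varepsilon),\qquad \bar J=1+O(\varepsilon).
$$
For small $\varepsilon$, uniformly in $s$, a positive multiple of $\sigma_s$ therefore satisfies the hypotheses of Lemma 4 with parameter $\tilde\chi$. This proves Claim 2.

### Step 5. The minimizer

For $0\le s\le s_*$, define the affine functions
$$
\ell_s(x)=y^0\cdot x+\varepsilon\int_0^sk(s')F_x(s')\,ds'.
$$
By (6.9), $D\ell_s=y(s)$. Since $k>0$, the function $s\mapsto\ell_s(x)$ has its unique maximum at $s(x)$ if $x\in\Omega^+$, and at $0$ if $x\in\Omega^-$. Put
$$
u=\max_{0\le s\le s_*}\ell_s+(u^--y^0\cdot x)\,1_{\Omega^-},\qquad\ell_*=\ell_{s_*}.
$$
The second summand is convex on $\Omega$, because $u^--y^0\cdot x$ is convex, nonnegative and zero on $\Sigma_0$. So $u$ is convex and Lipschitz, and $u\ge\ell_*$.

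Moreover, $u=u^-$ on $\Omega^-$, $u=\ell_s$ on $\Sigma_s$, and $u=\ell_*$ on $Z$. In $\Omega^+$ we have $Du=y(s(x))$.

On $\Sigma_0$ we have $W\cdot e_n=\beta$. For Lipschitz $\phi$, the divergence theorem in $\Omega^+$ therefore gives
$$
\begin{aligned}
\int_\Omega\big((X(Du)-x)\cdot D\phi+\phi\big)
={}&\sigma^-(\phi)+\varepsilon\int_0^{s_*}\sigma_s(\phi)\,ds\\
&+(n+1)\int_Z\phi+\int_{\partial\Omega\cap\overline Z}\phi\,W\cdot\mathbf n .
\end{aligned}
$$
Take $\phi=w-u$, where $w\ge\ell_*$ is convex and Lipschitz. Every term on the right is nonnegative:

- The first is nonnegative by Proposition 5.
- The second is nonnegative by Claims 1 and 2, since $u$ is affine on each section.
- The last two are nonnegative by (6.11), since $\phi\ge0$ on $Z$.

Translating the domain and the functions by $t_0e_n$ turns $X(Du)-x$ into $Dc(Du)-x$. So (2.1) holds, and the translate of $u$ is the minimizer of (1.1) on $\Omega+t_0e_n$.

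### Step 6. The singularities

Infinitely many of the intervals $I_j$ lie in $(2,s_*)$. On each of them, $\dot T=1-\chi=0$, so $T$ takes a constant value $T_j$. These values are distinct. For every $s\in I_j$, the closed section $\overline{\Sigma_s}$ contains the same boundary point
$$
x_j=\big(-r(T_j),\,0,\,\varepsilon T_j\big).
$$
The sections with $s$ in the interior of $I_j$ fill $K_j\cap\Omega$, where
$$
K_j=\{x:F_x(\min I_j)>0>F_x(\max I_j)\}.
$$
On each such section,
$$
u(x)-u(x_j)=y(s)\cdot(x-x_j),\qquad Du(x)=y(s).
$$
Thus $u-u(x_j)$ is homogeneous of degree one on $K_j\cap\Omega$. It is not affine, because $\dot y_n=\varepsilon k>0$. Along segments in $\Omega$ ending at $x_j$, the gradient has a continuum of different limits.

Finally, let $q=2$ and $x_*=X(y(s_*))=\beta e_n+O(\varepsilon)$. On $\Omega-x_*$, put $\tilde u(x)=(u-\ell_*)(x+x_*)$. Then
$$
D\tilde u(x)-x=X(Du(x+x_*))-(x+x_*).
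$$
So $\tilde u$ satisfies (2.1) with outside option $0$.

The domain $\Omega-x_*$ lies in a ball of radius at most $2v$, whose centre is at distance at least $Kv$ from the origin. Since $K>2\sqrt n$, a rotation places it in $(0,\infty)^n$. The classical problem is invariant under rotations, so this completes the proof. ∎
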